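\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bL}{\mathbf L}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{The sharp weighted threshold for scattering of the\\ 2D modified Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
\[ \partial_t u+\partial_x(\Delta u+u^3)=0,\qquad (t,\x)=(t,x,y)\in\R\times\R^2 . \]
We show that all data with $\|u_0\|_{H^s}+\||\x|^\sigma u_0\|_{L^2}$ small enough scatter if and only if $\frac1s+\frac1\sigma\le 6$. In particular, small data scattering is false in the energy space and in every $H^s$. The positive part rests on non-admissible Strichartz estimates in which $x$ plays the role of time. The counterexamples have Schwartz data. They are wave packets whose envelope is a Schr\"odinger ground state that widens like $t^{1/3}$.
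\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of small real solutions of the modified Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
\partial_t u+\partial_x(\Delta u+u^3)=0,\qquad u(0)=u_0,
\end{equation}
where $\x=(x,y)\in\R^2$. The quadratic version is a model from plasma physics \cite{ZK}, and \eqref{ZK} is a planar analogue of the modified KdV equation. The $L^2$ norm is conserved, and it is also invariant under the scaling
\begin{equation}\label{scaling}
u\mapsto Nu(N^3t,N\x).
\end{equation}
Let $S(t)=e^{-t\partial_x\Delta}$. We say that $u$ \emph{scatters} in $H^s$ if its profile $S(-t)u(t)$ converges in $H^s$ as $t\to+\infty$. In the coordinates $(x_a,x_b)=2^{-2/3}(x+\sqrt3y,\,x-\sqrt3y)$ of \cite{GH}, with dual variables $(\xi_a,\xi_b)$, one has
\[ \partial_x\Delta=\partial_a^3+\partial_b^3=:\mathcal A,\qquad \partial_x=2^{-2/3}(\partial_a+\partial_b). \]
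Dispersion degenerates on the two lines $\xi_a\xi_b=0$.

\paragraph{Well-posedness and scattering}
Following \cite{LP,RV}, Kinoshita \cite{Kin} proved local well-posedness in $H^s$ for $s\ge\frac14$. Set
\[ \|u_0\|_{\Sigma^{s,\sigma}}=\|u_0\|_{H^s}+\||\x|^\sigma u_0\|_{L^2}. \]
Using space-time resonances, Anjolras \cite{Anj} showed that data small in $\Sigma^{3,1}$ scatter in $H^2$, and suggested that $H^3$ could be lowered to $H^1$. The strongest result we know of is due to Correia and Kinoshita \cite{CK}. They introduced the norms
\[ \|u_0\|_{H^{s,\mu}}=\big\|\langle\xi\rangle^s\big(|\xi_a/\xi_b|^\mu+|\xi_b/\xi_a|^\mu\big)\widehat{u_0}\big\|_{L^2} \]
and proved scattering for data small in $H^{0,1/4}$. For $\mu<\frac14$ they showed that the global solution map is not $C^3$. This excludes a fixed point argument, but does not decide whether small solutions scatter. The embedding $\Sigma^{s,\sigma}\subset H^{0,1/4}$ requires $\frac1s+\frac1\sigma\le4$, as one sees on a wave packet with $\xi_a\approx N$, $|\xi_b|\lesssim R^{-1}$ and $N^s=R^\sigma$.

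We settle the question for all $s$ and $\sigma$, with the convention $1/0=\infty$.

\begin{Theo}\label{main}
Let $s,\sigma\ge0$.
\begin{itemize}
\item[(i)] If $\frac1s+\frac1\sigma\le6$, there are $\varepsilon_0,C>0$ such that every $u_0$ with $\|u_0\|_{\Sigma^{s,\sigma}}\le\varepsilon_0$ generates a global solution $u\in C(\R;H^s)$. It satisfies $\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}$ and scatters in $H^s$.
\item[(ii)] If $\frac1s+\frac1\sigma>6$, then for every $\varepsilon>0$ there is a Schwartz function $u_0$ with $\|u_0\|_{\Sigma^{s,\sigma}}\le\varepsilon$ whose solution is smooth for all $t\ge0$ and does not scatter in $L^2$.
\end{itemize}
\end{Theo}

Each half follows from a more precise statement. Let $P_N$, $N\in2^{\mathbb Z}$, be smooth Littlewood--Paley projections, and let $Q$ be the positive radial $H^1$ solution of $\Delta Q-Q+Q^3=0$ on $\R^2$.

\begin{Theo}\label{pos}
For $s\ge0$ there is $\varepsilon_0>0$ such that the conclusions of Theorem \ref{main}(i) hold for every $u_0\in H^s$, of any size, satisfying the scale-invariant condition
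\[ \|u_0\|_Z:=\sup_N\big\|\langle N\x\rangle^{1/6}P_Nu_0\big\|_{L^2}\le\varepsilon_0 . \]
\end{Theo}

\begin{Theo}\label{neg}
Let $0<\delta\le1$. For every small enough $\nu>0$, \eqref{ZK} has a nonzero solution $u\in C([0,\infty);H^\infty)$, with $u(0)$ Schwartz, such that:
\begin{itemize}
\item[(a)] for $s,\sigma\ge0$ and $0\le\mu\le\frac14$, with constants independent of $\nu$,
\[ \|u(0)\|_{H^{s,\mu}}\lesssim\nu^{\frac12-2\mu},\qquad \||\x|^\sigma u(0)\|_{L^2}\lesssim\nu^{\frac12-(3+\delta)\sigma}; \]
\item[(b)] there are functions $\lambda,X_a,X_b,\gamma_*$ of $t$, with $t^{1/3}\lambda(t)$ tending to a positive limit, such that in every $H^s$
\[ u(t)-\frac{2^{4/3}\lambda}{\sqrt{1+\nu^2}}\,Q\Big(\lambda(x_a-X_a),\frac\lambda\nu(x_b-X_b)\Big)\cos(x_a+\nu^2x_b+\gamma_*)\longrightarrow0 ; \]
\item[(c)] $S(-t)u(t)$ tends to $0$ weakly in $L^2$. As the $L^2$ norm is conserved, $u$ does not scatter.
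\end{itemize}
\end{Theo}

\begin{Rem}
\begin{itemize}
\item For $H^1$ data the sharp weight is $|\x|^{1/5}$. With the weight $|\x|$ of \cite{Anj}, the sharp regularity is $H^{1/5}$.
\item By (a), small data scattering fails in $H^{s,\mu}$ for all $s$ and all $\mu<\frac14$. So the exponent $\frac14$ of \cite{CK} is optimal for scattering itself. The spaces $Z$ and $H^{0,1/4}$ are not comparable: Theorem \ref{pos} extends \cite{CK} in the weighted scale, but does not contain it.
\item Klein, Roudenko and Stoilov \cite[Conjecture 2(1)]{KRS} conjectured that Schwartz data of mass below the ground state disperse. If this is read as scattering, it is false at arbitrarily small mass. Our solutions do tend to $0$ in $L^\infty$, so they do not contradict a weaker reading.
\item The proof of Theorem \ref{pos} works for both signs of the nonlinearity. Theorem \ref{neg} uses the focusing sign of \eqref{ZK}, and we claim nothing about sharpness for the defocusing equation.
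\end{itemize}
\end{Rem}

\paragraph{Plan of the article and main ideas}
Section \ref{s-lin} contains the linear estimates, and Section \ref{s-tri} proves Theorems \ref{pos} and \ref{main}(i). As in \cite{KPV93,LP,RV}, the outer variable in our mixed norms is $x$, which recovers the derivative in the nonlinearity. Trading a weight for non-admissible exponents is familiar for mass-subcritical Schr\"odinger equations \cite{CW,NO}, and our inhomogeneous estimate follows the scheme of \cite{KT,Fos}.

Section \ref{s-app} builds an approximate non-scattering solution. In Section \ref{s-apr} we state an a priori estimate for the error and deduce Theorems \ref{neg} and \ref{main}(ii) from it. The estimate is proved in Sections \ref{s-en} and \ref{s-wt}.

Here is the heuristic behind the counterexample. As for generalized KdV equations \cite{CCT,KKSV}, the envelope of a wave packet approximately solves a nonlinear Schr\"odinger equation. At the carrier frequency $(\xi_a,\xi_b)=(1,\nu^2)$ this is the focusing cubic equation in the plane. The dispersion in $x_b$ is weak, so its ground state has mass only $O(\nu)$ and dimensions at least $\nu^{-3}\times\nu^{-2}$. Rescaling this packet gives the threshold $6$.

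One expects a packet of fixed width to radiate, so we let it widen. At exactly the critical mass, third-order dispersion acts as a weak attraction, and there is a solution of width $t^{1/3}$. This is slower than the rate $t^{1/2}$ at which the nonlinearity would cease to matter. The construction is modelled on that of minimal mass blow-up solutions, with a refined profile and backward integration \cite{Mer,RS,LMR}. The main new difficulty is that the packet is far from minimizing the energy of \eqref{ZK}. We use instead a quadratic form built from a multiplier that is quasi-periodic in frequency (Lemma \ref{symbol}).

\section{Kernel and linear estimates}\label{s-lin}

Fix $\chi\in C_c^\infty(\R^2\setminus\{0\})$, and let $K(t,\x)$ be the kernel of $S(t)\chi(D)$. We write $L^qL^r$ for $L^q_x(\R;L^r_{y,t}(\R^2))$, and set
\[ \frac1{q(r,\sigma)}=\frac56\Big(\frac12-\frac1r\Big)+\frac\sigma2 . \]
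We use three classical facts on the line \cite{KPV91}. The kernel of $e^{-t\partial^3}$ is $O(|t|^{-1/3})$. After a smooth compactly supported frequency cutoff away from $0$, it is $O(|t|^{-1/2})$. Finally, $\|e^{-t\partial^3}g\|_{L^8(\R^2)}\lesssim\|g\|_{L^2(\R)}$.

\begin{Lem}\label{kernel}
We have $|K|\lesssim\langle t\rangle^{-5/6}$. There is $C_0$ such that $|K|\lesssim_n\langle\x\rangle^{-n}$ for $|\x|\ge C_0|t|$ and all $n$. If $g$ is supported in $|\x|\le R$, then
\begin{equation}\label{L8}
\|\mathbf 1_{|t|\ge T}S(t)\chi(D)g\|_{L^8(\R^3)}\lesssim(R/T)^{3/8}\|g\|_{L^2}.
\end{equation}
\end{Lem}

\begin{proof}
The second bound is non-stationary phase. For the others, a partition of unity and symmetry let us assume $|\xi_a|\approx1$ on the support of $\chi$. Then
\[ S(t)\chi(D)=\chi(D)\big(\tilde\chi(D_a)e^{-t\partial_a^3}\big)e^{-t\partial_b^3} \]
with $\tilde\chi\in C_c^\infty(\R\setminus\{0\})$, and $\chi(D)$ has an integrable kernel. This gives the decay $|t|^{-1/2-1/3}$. The middle operator maps $L^{8/7}_{x_a}$ to $L^8_{x_a}$ with norm $O(|t|^{-3/8})$, and $e^{-t\partial_b^3}g$ is supported in $|x_a|\lesssim R$. By H\"older's inequality, the left side of \eqref{L8} is at most $C(R/T)^{3/8}\|e^{-t\partial_b^3}g\|_{L^8_{t,x_b}L^2_{x_a}}$. Minkowski's inequality and the $L^8$ estimate conclude.
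\end{proof}

\begin{Lem}\label{hom}
We have
\begin{align}
\|S(t)\chi(D)g\|_{L^{q(r,0)}L^r}&\lesssim\|g\|_{L^2},&&2\le r\le\infty,\label{adm}\\
\|S(t)\chi(D)g\|_{L^{q(r,1/6)}L^r}&\lesssim\|\langle\x\rangle^{1/6}g\|_{L^2},&&3<r\le8.\label{exo}
\end{align}
\end{Lem}

\begin{proof}
For $r=2$, \eqref{adm} is local smoothing. One changes variables from $\xi_x$ to $\xi_x(\xi_x^2+\xi_y^2)$, whose derivative is $\gtrsim1$ on the support of $\chi$, and applies Plancherel in $(y,t)$. For $r=\infty$, Lemma \ref{kernel} gives $\sup_{y,t}|K|\lesssim\langle x\rangle^{-5/6}$, and \eqref{adm} follows from $TT^*$ and the Hardy--Littlewood--Sobolev inequality. H\"older's inequality gives the other values of $r$.

Now let $3<r\le8$, $\vartheta=\frac12-\frac1r$ and $0<\sigma<\vartheta$. Let $g$ be supported in $|\x|\le R$, with $R\ge1$ and $\|g\|_{L^2}=1$. We claim that $u=S(t)\chi(D)g$ satisfies
\begin{equation}\label{atom}
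\|u\|_{L^{q(r,\sigma)}L^r}\lesssim R^\sigma .
\end{equation}
The region $|\x|\ge2C_0|t|+2R$ contributes $O(1)$, by Lemma \ref{kernel}. The region $|x|\lesssim R^2$ contributes $O(R^\sigma)$, by \eqref{adm} and H\"older's inequality in $x$. There remain the regions $T\le|t|\le2T$, $|x|\lesssim T$, for dyadic $T\gtrsim R^2$. Interpolating \eqref{L8} with the $L^\infty L^2$ bound gives $\|\mathbf 1_{|t|\ge T}u\|_{L^{3/\vartheta}L^r}\lesssim(R/T)^\vartheta$. By H\"older's inequality in $x$, such a region contributes
\[ T^{\frac56\vartheta+\frac\sigma2-\frac13\vartheta}(R/T)^\vartheta=R^\vartheta T^{(\sigma-\vartheta)/2}. \]
Summing over $T$ proves \eqref{atom}.

Split a general $g$ into pieces $g_j$ supported where $\langle\x\rangle\approx2^j$. Then $\|u\|_{L^{q(r,\sigma)}L^r}\lesssim\sum_j2^{j\sigma}\|g_j\|_{L^2}$. Since $\vartheta>\frac16$, we may interpolate by the real method between two values of $\sigma$ on either side of $\frac16$ \cite[Theorems 5.2.1 and 5.6.1]{BL}. This bounds the norm of $u$ in $L^{q(r,1/6),2}_xL^r_{y,t}$ by $\|\langle\x\rangle^{1/6}g\|_{L^2}$. As $q(r,\frac16)>2$, \eqref{exo} follows.
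\end{proof}

From now on put
\[ r_1=\frac{32}5,\qquad r_2=\frac{16}5,\qquad \frac1{p_\sigma}=\frac{43}{48}+\frac\sigma2,\qquad \mathcal IF(t)=\int_0^tS(t-t')F(t')\,dt'. \]

\begin{Lem}\label{inhom}
For $r\in\{r_1,r_2\}$ and $\sigma\in\{0,\frac16\}$,
\[ \|\mathcal I\chi(D)F\|_{L^{q(r,\sigma)}L^r}\lesssim\|F\|_{L^{p_\sigma}L^{8/5}}. \]
\end{Lem}

\begin{proof}
By time reversal it suffices to treat space-time convolution with $\mathbf 1_{t>0}K$. Write $\mathbf 1_{t>0}=\sum_{j\ge0}\phi_j(t)$, where $\phi_0$ is bounded with compact support and $\phi_j=\phi(2^{-j}\cdot)$ for $j\ge1$, with $\phi\in C_c^\infty(0,\infty)$. Let $\mathcal I_j$ be convolution with $\phi_jK$. Young's inequality handles $\mathcal I_0$.

Let $j\ge1$ and $r_0=\frac34r\ge2$. Expand $\phi_j(t-t')$ as a Fourier integral, and use \eqref{adm} together with its dual for the exponent $2$. This shows that $\mathcal I_j:L^1L^2\to L^{q(r_0,0)}L^{r_0}$ has norm $O(1)$. By Lemma \ref{kernel}, $\mathcal I_j:L^1L^1\to L^\infty L^\infty$ has norm $O(2^{-5j/6})$. Complex interpolation with weights $\frac34,\frac14$ gives
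\[ \|\mathcal I_j\|_{L^1L^{8/5}\to L^{q_*}L^r}\lesssim2^{-5j/24},\qquad \frac1{q_*}=\frac56\Big(\frac38-\frac1r\Big). \]
The part of the kernel in $|x|\ge C2^j$ is $O(2^{-j}\langle(t,\x)\rangle^{-n})$, so by Young's inequality we may discard it. Cut the $x$-axis into intervals of length $2^j$ and use H\"older's inequality on each. For $1\le p\le q\le q_*$ we get
\[ \|\mathcal I_j\|_{L^pL^{8/5}\to L^qL^r}\lesssim2^{je(p,q)},\qquad e(p,q)=-\frac5{24}+\Big(\frac1q-\frac1{q_*}\Big)+\Big(1-\frac1p\Big). \]
We have $\frac1{q(r,\sigma)}-\frac1{q_*}=\frac5{48}+\frac\sigma2$ and $1-\frac1{p_\sigma}=\frac5{48}-\frac\sigma2$. Thus $e$ vanishes at $(p_\sigma,q(r,\sigma))$, and this point satisfies $1<p<q<q_*$.

Take any nearby $(p,q)$ with $e(p,q)=0$, and let $1/q_\pm=1/q\pm\eta$ with $\eta>0$ small. For every $J$, the operator $\sum_{j\le J}\mathcal I_j$ maps $L^pL^{8/5}$ to $L^{q_+}L^r$ with norm $O(2^{\eta J})$, and $\sum_{j>J}\mathcal I_j$ maps it to $L^{q_-}L^r$ with norm $O(2^{-\eta J})$. Hence $\sum_j\mathcal I_j$ maps $L^pL^{8/5}$ to $L^{q,\infty}_xL^r_{y,t}$. Marcinkiewicz interpolation along the line $e=0$ gives the strong bound.
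\end{proof}

\section{Trilinear estimate and scattering}\label{s-tri}

Let $\gamma(r,\sigma)=1-\frac1{q(r,\sigma)}-\frac4r$ and $\kappa_\sigma=\frac1{p_\sigma}-\frac12>0$. Define
\begin{gather*}
\|u\|_{N,\sigma}=\sum_{r\in\{r_1,r_2\}}N^{-\gamma(r,\sigma)}\|P_Nu\|_{L^{q(r,\sigma)}L^r},\qquad \|u\|_Y=\sup_N\|u\|_{N,1/6},\\
\|u\|_{X^s}^2=\sum_N\langle N\rangle^{2s}\big(\|u\|_{N,0}+\|P_Nu\|_{L^\infty_tL^2_\x}\big)^2 ,
\end{gather*}
where elements of $X^s$ are required to lie in $C(\R;L^2)$. By \eqref{scaling} and Lemma \ref{hom},
\begin{equation}\label{free}
\|S(t)u_0\|_Y\lesssim\|u_0\|_Z,\qquad\|S(t)u_0\|_{X^s}\lesssim\|u_0\|_{H^s}.
\end{equation}
Rescale likewise Lemma \ref{inhom}, and the dual of \eqref{adm} with $r=\frac83$, for which $q(\frac83,0)'=p_0$. For every time interval $J$ we obtain
\begin{equation}\label{duh}
\|\mathcal I\partial_xG\|_{N,\sigma}\lesssim N^{\kappa_\sigma}\|G\|_{L^{p_\sigma}L^{8/5}},\qquad
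\Big\|\int_JS(-t)P_N\partial_xG\,dt\Big\|_{L^2}\lesssim N^{\kappa_0}\|\mathbf 1_J(t)G\|_{L^{p_0}L^{8/5}} .
\end{equation}

\begin{Prop}\label{tri}
For $u_1,u_2,u_3\in X^s\cap Y$, the function $\mathcal T=\mathcal I\partial_x(u_1u_2u_3)$ satisfies
\[ \|\mathcal T\|_Y\lesssim\prod_i\|u_i\|_Y,\qquad\|\mathcal T\|_{X^s}\lesssim\sum_i\|u_i\|_{X^s}\prod_{j\ne i}\|u_j\|_Y . \]
Moreover $S(-t)\mathcal T(t)$ is continuous in $H^s$ and converges in $H^s$ as $t\to\pm\infty$.
\end{Prop}

\begin{proof}
The exponents satisfy
\[ \frac2{r_1}+\frac1{r_2}=\frac58,\qquad\frac2{q(r_1,\frac16)}+\frac1{q(r_2,\sigma)}=\frac1{p_\sigma},\qquad \gamma(r_1,\tfrac16)=\frac1{192},\qquad\frac2{192}+\gamma(r_2,\sigma)=-\kappa_\sigma . \]
So for $N_1,N_2\le N_3$, H\"older's inequality gives
\[ \Big\|\prod_iP_{N_i}u_i\Big\|_{L^{p_\sigma}L^{8/5}}\lesssim N_3^{-\kappa_\sigma}\Big(\frac{N_1N_2}{N_3^2}\Big)^{1/192}\|u_1\|_Y\|u_2\|_Y\|u_3\|_{N_3,\sigma}. \]
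Let $G_N$ be the sum of the products $\prod_i P_{N_i}u_i$ with $\max N_i\gtrsim N$. It converges absolutely, and
\[ N^{\kappa_\sigma}\|G_N\|_{L^{p_\sigma}L^{8/5}}\lesssim\sum_i\sum_{N'\gtrsim N}(N/N')^{\kappa_\sigma}\|u_i\|_{N',\sigma}\prod_{j\ne i}\|u_j\|_Y . \]
By Bernstein's inequality, the remaining products sum to a bounded function, whose frequencies are $\ll N$. Thus $u_1u_2u_3$ is locally integrable and $P_N(u_1u_2u_3)=P_NG_N$. Both estimates now follow from \eqref{duh} and Young's inequality for sequences.

By \eqref{duh} and dominated convergence, each $P_NS(-t)\mathcal T(t)$ is continuous and has limits at $\pm\infty$. The $X^s$ bound lets us sum over $N$ uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
Consider the Picard iterates $u^{(n+1)}=S(t)u_0-\mathcal I\partial_x(u^{(n)})^3$, with $u^{(0)}=0$. If $\varepsilon_0$ is small, \eqref{free} and Proposition \ref{tri} give $\|u^{(n)}\|_Y\le C\varepsilon_0$ and $\|u^{(n)}\|_{X^s}\le C\|u_0\|_{H^s}$. The successive differences $d_n$ satisfy
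\[ \|d_{n+1}\|_Y\le\tfrac12\|d_n\|_Y,\qquad\|d_{n+1}\|_{X^s}\le\tfrac12\|d_n\|_{X^s}+C\|u_0\|_{H^s}\|d_n\|_Y . \]
So the iterates converge in $X^s\cap Y$ to a solution, which scatters by Proposition \ref{tri}.
\end{proof}

The same estimates show that the solution is unique among $u\in X^s$ with $\|u\|_Y\le C\varepsilon_0$, and that it depends continuously on $u_0\in H^s\cap Z$. For $s\ge3$ it is the classical solution. For small data in $\Sigma^{s,\sigma}$ as below, it is therefore a limit of classical solutions.

\begin{proof}[Proof of Theorem \ref{main}(i)]
It suffices to show that $\|u_0\|_Z\lesssim\|u_0\|_{\Sigma^{s,\sigma}}$. Note that $\sigma>\frac16$. For $N\le1$, scaling gives $\|\langle N\x\rangle^{1/6}P_Nu_0\|_{L^2}\lesssim\|\langle N\x\rangle^{1/6}u_0\|_{L^2}\le\|\langle\x\rangle^\sigma u_0\|_{L^2}$. For $N\ge1$, the $P_N$ are uniformly bounded on $L^2(\langle\x\rangle^{2\sigma}d\x)$, so
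\[ \|\langle N\x\rangle^{1/6}P_Nu_0\|_{L^2}\le N^{\frac16}\|\langle\x\rangle^\sigma P_Nu_0\|_{L^2}^{\frac1{6\sigma}}\|P_Nu_0\|_{L^2}^{1-\frac1{6\sigma}}\lesssim N^{\frac16-s(1-\frac1{6\sigma})}\|u_0\|_{\Sigma^{s,\sigma}}. \]
The last exponent is nonpositive exactly when $\frac1s+\frac1\sigma\le6$.
\end{proof}

\section{The approximate solution}\label{s-app}

From now on we use the coordinates $\x=(x_a,x_b)$. The function $v=2^{-1/3}(1+\nu^2)^{1/2}u$ solves
\begin{equation}\label{eqv}
\partial_tv+\mathcal Av+\dd(v^3)=0,\qquad\dd=\frac{\partial_a+\partial_b}{1+\nu^2}.
\end{equation}
We have $\mathcal A=-i\omega(D)$ and $\dd=i\tau(D)$, where $\omega(\xi)=\xi_a^3+\xi_b^3$ and $\tau(\xi)=(\xi_a+\xi_b)/(1+\nu^2)$. The carrier frequency is $k=(1,\nu^2)$, so that $\tau(k)=1$.

For complex functions of $z\in\R^2$, put $\langle f,g\rangle=\re\int f\bar g\,dz$ and $\Lambda_0=1+z\cdot\nabla$. Let
\[ L_+=-\Delta+1-3Q^2,\qquad L_-=-\Delta+1-Q^2,\qquad\cL(f+ig)=L_+f+iL_-g\quad(f,g\text{ real}). \]
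We use the following standard facts \cite{Kwo,Wei}. The function $Q$ belongs to the Schwartz class $\mathcal S$. The kernel of $\cL$ is spanned by $iQ,\partial_1Q,\partial_2Q$, and $\cL^{-1}$ is continuous on the functions of $\mathcal S$ orthogonal to it. Moreover $L_-\ge0$, and $L_+\ge0$ on $Q^\perp$. With $Q_2=|z|^2Q/4$, direct computation gives
\begin{equation}\label{alg}
L_+\Lambda_0Q=-2Q,\qquad L_-(zQ)=-2\nabla Q,\qquad L_-Q_2=-\Lambda_0Q,\qquad\varkappa:=\langle L_-Q_2,Q_2\rangle>0 .
\end{equation}

\subsection{Two-scale ansatz}

Let $b(h)\in\R$ and $c(h)\in\R^2$ be functions to be chosen, and put $\lambda=\nu^3h$. Let $h(t)>0$, $p(t)\in\R^2$ and $\gamma(t)$ solve
\begin{equation}\label{ode}
\dot h=-3\lambda^2b(h)h,\qquad h\dot p=3\lambda^2c(h),\qquad\dot\gamma=3\lambda^2 .
\end{equation}
Define
\[ z=h\big(\nu^3(x_a+3t)-p_1,\ \nu^2(x_b+3\nu^4t)-p_2\big),\qquad\theta=k\cdot\x+\omega(k)t-\gamma . \]
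For $F(h,z,\theta)$ that is $2\pi$-periodic in $\theta$, we write $[F]$ for $\lambda F(h(t),z,\theta)$ viewed as a function of $(t,\x)$. With $\Lambda=\Lambda_0+h\partial_h$,
\begin{equation}\label{chain}
\begin{gathered}
\partial_a[F]=[(\partial_\theta+\lambda\partial_1)F],\qquad\partial_b[F]=\nu^2[(\partial_\theta+h\partial_2)F],\\
\partial_t[F]=\big[\big(\omega(k)\partial_\theta+3\lambda(\partial_1+\nu^3\partial_2)-3\lambda^2(\partial_\theta+b\Lambda+c\cdot\nabla)\big)F\big].
\end{gathered}
\end{equation}
Expanding the cubes, we find
\begin{equation}\label{linop}
(\partial_t+\mathcal A)[F]=[\mathcal DF+3\lambda^2\mathcal MF],
\end{equation}
where
\begin{align*}
\mathcal D&=(1+\partial_\theta^2)\big((1+\nu^6)\partial_\theta+3\lambda(\partial_1+\nu^3\partial_2)\big),\\
\mathcal M&=\partial_\theta(\Delta-1)+\tfrac h3(\nu^3\partial_1^3+\partial_2^3)-b\Lambda-c\cdot\nabla .
\end{align*}
Note that $\mathcal D$ annihilates the harmonics $e^{\pm i\theta}$. We look for $V=[W]$ with
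\[ W=2\re\big(A(h,z)e^{i\theta}\big)+\lambda^2B(h,z,\theta), \]
where $B$ is real and contains only odd harmonics $e^{in\theta}$ with $|n|\ge3$. With $e=(\nu^3,\nu^2)/(1+\nu^2)$, the error is
\begin{equation}\label{res}
R:=(\partial_t+\mathcal A)V+\dd(V^3)=3\lambda^2[\mathcal F],\qquad\mathcal F=\tfrac13\mathcal DB+\mathcal MW+\tfrac13(\partial_\theta+he\cdot\nabla)W^3 .
\end{equation}
The expression $\mathcal F$ makes sense also for $\nu=0$.

\subsection{Formal solution}

\begin{Prop}\label{formal}
There are $\nu_0>0$ and formal power series
\[ A=Q+\sum_{j\ge1}h^jA_j,\qquad B=\sum_{j\ge0}h^jB_j,\qquad(b,c)=\sum_{j\ge1}h^j(b_j,c_j), \]
with $b_1>0$, such that $\mathcal F=0$. The $A_j$ and $B_j$ are Schwartz in $z$ and smooth in $\theta$. All coefficients depend continuously on $\nu\in[0,\nu_0]$.
\end{Prop}

\begin{proof}
In this proof a subscript $j$ on a series denotes its coefficient of $h^j$, and $m_j=(b_j,c_j)$.

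\emph{Step 1: elimination of $A$ and $B$.} On the harmonics $|n|\ge3$, $\mathcal F_j$ equals $\frac13(1+\nu^6)\partial_\theta(1+\partial_\theta^2)B_j$ plus terms involving only $A_1,\dots,A_j$ and the $B_i,m_i$ with $i<j$. We define $B_j$ so that these harmonics vanish. The coefficient of $e^{i\theta}$ in $\mathcal F$ is $iG$, where
\[ G=\Delta A-A+|A|^2A-\tfrac{ih}3(\nu^3\partial_1^3+\partial_2^3)A+ib\Lambda A+ic\cdot\nabla A-ihe\cdot\nabla(|A|^2A)+O(\nu^6h^2), \]
and the last term collects the contributions of $B$. Thus $G_0=0$ and
\[ G_j=-\cL A_j+ib_j\Lambda_0Q+ic_j\cdot\nabla Q+S_j, \]
where $S_j$ involves only coefficients of index less than $j$. Let $\Pi$ be the orthogonal projection on $(\ker\cL)^\perp$, and define
\begin{equation}\label{Aj}
A_j=\cL^{-1}\Pi S_j-i\big(b_jQ_2+\tfrac12c_j\cdot zQ\big).
\end{equation}
By \eqref{alg}, $G_j=i\alpha_jQ+\beta_j\cdot\nabla Q$, where $\alpha_j\in\R$ and $\beta_j\in\R^2$ are polynomials in $m_1,\dots,m_{j-1}$ with coefficients smooth in $\nu$. The function $S_1$ is odd and purely imaginary. So $G_1=0$ and $A_1$ is purely imaginary.

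\emph{Step 2: a triangular system.} Let $\cN=\frac1{8\pi}\iint W^2\,dz\,d\theta$. Then $\cN_1=0$. Since $\re A_{j+1}$ does not involve $m_{j+1}$, the coefficient $\cN_{j+1}$ depends only on $m_1,\dots,m_j$. Multiply $\mathcal F$ by $W$ and integrate in $(z,\theta)$. Every term vanishes by skew-symmetry except the one containing $h\partial_h$, so
\begin{equation}\label{I1}
\langle G,iA\rangle=b\,h\partial_h\cN .
\end{equation}
Consider the equations
\[ \Phi_j(m_1,\dots,m_j;\nu):=(\beta_{j+1},\cN_{j+1})=0,\qquad j\ge1 . \]
Suppose that $\Phi_i=0$ for all $i<j$. Then the right side of \eqref{I1} is $O(h^{j+2})$. Reading \eqref{I1} order by order gives
\begin{equation}\label{ind}
G_1=\dots=G_j=0,\qquad\alpha_{j+1}=0,\qquad\text{whatever the value of }m_j .
\end{equation}
It therefore suffices to solve all the equations $\Phi_j=0$.

\emph{Step 3: the case $\nu=0$.} Now $\cN=\frac12\|A\|_{L^2}^2$. Introduce the series
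\begin{gather*}
\cP=\langle iA,\nabla A\rangle,\qquad E=\tfrac12\|\nabla A\|_{L^2}^2-\tfrac14\textstyle\int|A|^4,\\
\Theta=\tfrac16\langle i\partial_2^3A,A\rangle,\qquad H=b\langle ih\partial_hA,\Lambda_0A\rangle .
\end{gather*}
Then $G-ib\Lambda A$ is minus the gradient in $A$ of $E+\cN+h\Theta+\frac12c\cdot\cP$. The four functionals $E,\cN,\Theta,\cP$ are translation invariant, and have degrees $2,0,3,1$ under the scaling generated by $\Lambda_0$. Hence
\begin{align}
\langle G,\nabla A\rangle&=\tfrac12b(1+h\partial_h)\cP,\label{I2}\\
\langle G,\Lambda_0A\rangle&=-2E-3h\Theta-\tfrac12c\cdot\cP+H.\label{I3}
\end{align}
We solve $\Phi_j=0$ together with $\cP_j=0$, by induction on $j$. Assume this is done for the indices below $j$. By \eqref{ind} and \eqref{I2}, and then by \eqref{Aj},
\begin{equation}\label{beta}
\|\partial_1Q\|_{L^2}^2\,\beta_{j+1}=\tfrac{j+1}2\,b_1\cP_j,\qquad \cP_j=-\tfrac12\|Q\|_{L^2}^2\,c_j+(\text{terms independent of }m_j).
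\end{equation}
Fix $c_j$ so that $\cP_j=0$. Then $G_{j+1}=0$ for every $b_j$, and \eqref{I3} gives
\begin{equation}\label{Nj}
\cN_{j+1}=(E+\cN)_{j+1}+\tfrac32\Theta_j-\tfrac12H_{j+1}.
\end{equation}
Recall that $Q$ is a critical point of $E+\cN$, with Hessian $\cL$.

Let $j=1$. Then $A_1=i(g-b_1Q_2)$, where $g$ is real, odd, independent of $b_1$, and solves
\[ L_-g=-\tfrac13\partial_2^3Q+c_1\cdot\nabla Q. \]
The Fourier transform of the right side is not identically zero, so $g\neq0$. As $g$ is odd, $\langle L_-g,g\rangle>0$. The condition $\cP_1=0$ reads $\langle g,\nabla Q\rangle=0$. Therefore
\[ \Theta_1=\tfrac13\langle\partial_2^3Q,g\rangle=-\langle L_-g,g\rangle,\qquad(E+\cN)_2=\tfrac12\langle L_-g,g\rangle+\tfrac12\varkappa b_1^2,\qquad H_2=-\varkappa b_1^2 . \]
So $\cN_2=\varkappa b_1^2-\langle L_-g,g\rangle$, and we take for $b_1$ the positive root.

Let $j\ge2$. The right side of \eqref{Nj} is affine in $b_j$, and $\partial_{b_j}A_j=-iQ_2$. Using parity,
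\begin{gather*}
\partial_{b_j}(E+\cN)_{j+1}=\langle\cL A_1,-iQ_2\rangle=\varkappa b_1,\qquad\partial_{b_j}\Theta_j=0,\\
\partial_{b_j}H_{j+1}=\langle iA_1,\Lambda_0Q\rangle+jb_1\langle Q_2,\Lambda_0Q\rangle=-(j+1)\varkappa b_1 .
\end{gather*}
So $\cN_{j+1}=0$ has a unique solution $b_j$. For every $j\ge1$ we have found, at the solution,
\begin{equation}\label{jac}
\partial_{b_j}\beta_{j+1}=0,\qquad\partial_{c_j}\beta_{j+1}=-\frac{(j+1)b_1\|Q\|_{L^2}^2}{4\|\partial_1Q\|_{L^2}^2}\,\mathrm{Id},\qquad\partial_{b_j}\cN_{j+1}=\frac{j+3}2\varkappa b_1 .
\end{equation}

\emph{Step 4: small $\nu$.} By \eqref{jac} and the implicit function theorem, $\Phi_1=0$ has a smooth solution $m_1(\nu)$ with $b_1>0$.

Let $j\ge2$. The terms of $S_{j+1}$ and $\cN_{j+1}$ that involve $m_j$ are linear in $(A_j,b_j,c_j)$, with coefficients depending only on $\nu$ and $m_1$. The number $j$ enters them only through $ib_1(\Lambda_0+j)A_j$. Hence $\Phi_j$ is affine in $m_j$, with linear part $J_j(\nu)=J'(\nu)+jJ''(\nu)$, where the $3\times3$ matrices $J',J''$ are smooth in $\nu$ and independent of $j$. By \eqref{jac}, $\|J_j(0)^{-1}\|\lesssim1/j$, while $\|J_j(\nu)-J_j(0)\|\lesssim j\nu$. So all the $J_j(\nu)$ are invertible on one interval $[0,\nu_0]$, and we solve for $m_2,m_3,\dots$ in turn.
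\end{proof}

\subsection{Properties of the approximate solution}

We sum the series by Borel's method: the $j$-th term is multiplied by a cutoff to $h\le h_j$, where $h_j\to0$ fast enough, independently of $\nu$. This gives smooth functions $A,B,b,c$ of $h$. In every Schwartz seminorm, uniformly in $\nu$ and for small $h$,
\[ A=Q+O(h),\qquad B=O(1),\qquad b\approx h,\qquad c=O(h),\qquad \mathcal F=O(h^\infty). \]
All $h$-derivatives of $A$ and $B$ are bounded, and those of $\mathcal F$ are $O(h^\infty)$.

Fix $\delta$, and solve \eqref{ode} with $h(0)=\nu^\delta$, $p(0)=0$, $\gamma(0)=0$. Then $\frac d{dt}h^{-3}=9\nu^6b(h)/h$. So $h$ decreases to $0$, and $t^{1/3}\lambda$ has a positive limit. Since $h\le\nu^\delta$, $t\lesssim\nu^{-6}h^{-3}$ and $|\dot p|\lesssim\nu^6$,
\begin{equation}\label{sizes}
h^{1+3/\delta}\le\lambda\le\min(h,\nu),\qquad-\dot\lambda\approx h\lambda^3,\qquad\langle\x\rangle\lesssim\lambda^{-3}\langle z\rangle .
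\end{equation}
Below, constants may depend on $\delta$, but never on $\nu$ or on any time. A quantity is \emph{negligible} if it is $O(\lambda^L)$ for every $L$. By \eqref{sizes}, $R$ and its derivatives are negligible in every weighted Sobolev norm. Finally,
\begin{equation}\label{jacobian}
\lambda^2\,d\x=\nu\,dz,
\end{equation}
so $\|[F]\|_{H^m}\lesssim\nu^{1/2}$ when $F$ is bounded in the Schwartz class.

\section{A priori estimate}\label{s-apr}

\subsection{Statement}

If $v=V+w$ solves \eqref{eqv}, then
\begin{equation}\label{eqw}
\mathcal Hw:=\partial_tw+\mathcal Aw+3\dd(V^2w)=-R-\dd(3Vw^2+w^3).
\end{equation}

\begin{Prop}\label{apriori}
There is $M_0$ such that the following holds for all small enough $\nu$. Let $0\le t_0<T$, and let $w\in C([t_0,T];H^\infty)$ solve \eqref{eqw} with $w(T)=0$.
\begin{itemize}
\item[(a)] If $\|w\|_{H^3}\le C_1\lambda^M$ on $[t_0,T]$ for some $M\ge M_0$, then $\|w\|_{H^m}\le C(m,M,C_1)\lambda^{M+1}$ on $[t_0,T]$ for every $m$.
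\item[(b)] If $\|w\|_{H^m}$ is negligible for every $m$, then $\|\langle\x\rangle^nw\|_{L^2}$ is negligible for every $n$.
\end{itemize}
\end{Prop}

\subsection{Preliminary estimates}

\begin{Lem}\label{gron}
For each $C_*$ there is $L_*$ with the following property. If $y\ge0$ is Lipschitz on $[t_0,T]$, $y(T)=0$, and
\[ -\dot y\le(C_*h\lambda^2+C\lambda^4)y+C\lambda^L \]
with $L\ge L_*$ and any $C$, then $y\lesssim_{C,L}\lambda^{L-3}$.
\end{Lem}

\begin{proof}
By \eqref{sizes}, $\int_t^{t'}h\lambda^2\le C'\log(\lambda(t)/\lambda(t'))$ and $dt\lesssim-\lambda^{-4}d\lambda$. In particular $\int\lambda^4dt\lesssim1$. Gronwall's lemma gives
\[ y(t)\lesssim\int_t^T\big(\lambda(t)/\lambda(t')\big)^{C'C_*}\lambda(t')^L\,dt', \]
and we take $L_*=C'C_*+4$.
\end{proof}

\begin{Lem}\label{interp}
Let $\varpi_0,\dots,\varpi_n$ be positive bounded weights with $\varpi_j^2=\varpi_{j-1}\varpi_{j+1}$ and $|\nabla\varpi_j|\lesssim\varpi_j$. For $w\in H^\infty$ put $J_j=\sum_{|I|\le j}\int\varpi_j|\partial^Iw|^2$. Then $J_j\lesssim J_0^{1-j/n}J_n^{j/n}$.
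\end{Lem}

\begin{proof}
Integration by parts gives $\int\varpi_j|\partial g|^2\lesssim\int\varpi_j|g|(|\partial g|+|\partial^2g|)$. By Cauchy--Schwarz, $J_j\lesssim(J_{j-1}J_{j+1})^{1/2}$, and we iterate.
\end{proof}

\subsection{Proof of Theorems \ref{neg} and \ref{main}(ii)}

We assume Proposition \ref{apriori} for the moment.

\begin{proof}[Proof of Theorem \ref{neg}]
For $T>0$, let $V+w_T$ be the solution of \eqref{eqv} equal to $V(T)$ at time $T$. By the classical energy method, it is unique and stays in $H^\infty$ as long as its $H^3$ norm is bounded. For small $\nu$, Proposition \ref{apriori}(a) improves the bound $\|w_T\|_{H^3}\le\lambda^{M_0}$ by a factor $\frac12$. By continuity, $w_T$ exists and obeys this bound on $[0,T]$.

Applying part (a) repeatedly, then part (b), and interpolating, we find that $w_T$ is negligible in every Schwartz seminorm, uniformly in $T$. The equation bounds $\partial_tw_T$ as well. By Ascoli's theorem, a sequence $w_{T_n}$ with $T_n\to\infty$ converges in every $H^m$, locally uniformly in time. The limit $w$ is negligible in every Schwartz seminorm, and $v=V+w$ solves \eqref{eqv} on $[0,\infty)$.

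Statement (b) follows from $W=2Q\cos\theta+O(h)$. It implies $\|v(t)\|_{L^2}^2=2\nu\|Q\|_{L^2}^2$. For $\phi\in\mathcal S$,
\[ \Big|\int V(t)\,S(t)\phi\Big|\lesssim\|\widehat V(t)\|_{L^1}\|\widehat\phi\|_{L^\infty}\lesssim_\phi\lambda(t)\to0, \]
which proves (c).

For (a), $w(0)$ is harmless. At $t=0$ we have $|\x|\le|z|/\lambda$ and $\lambda=\nu^{3+\delta}$, so \eqref{jacobian} gives the weighted bound for $V(0)$. On the $n$-th harmonic of $V(0)$, write $\xi=(n+\lambda\zeta_1,\nu^2(n+h\zeta_2))$, where $\zeta$ is dual to $z$. The weight in the $H^{s,\mu}$ norm is at most
\[ C\nu^{-2\mu}(|n|+|\zeta|)^{s+\mu}\big(|n+\lambda\zeta_1|^{-\mu}+|n+h\zeta_2|^{-\mu}\big). \]
Moreover $\int_\R|n+\eta r|^{-2\mu}\langle r\rangle^{-2}dr\lesssim1$, uniformly in $n\ne0$ and $0<\eta\le1$. The Fourier coefficients of $W$ decay rapidly in $(n,\zeta)$, so $\|V(0)\|_{H^{s,\mu}}\lesssim\nu^{1/2-2\mu}$.
\end{proof}

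\begin{proof}[Proof of Theorem \ref{main}(ii)]
Since $\frac1{2s}+\frac1{2\sigma}>3$, we can choose $\varrho\ge0$ and $0<\delta\le1$ with $\varrho s<\frac12$ and $(3+\delta-\varrho)\sigma<\frac12$. Rescale the solution of Theorem \ref{neg} by \eqref{scaling}, with $N=\nu^{-\varrho}$. It still does not scatter, and its data satisfy
\[ \|u_0\|_{\Sigma^{s,\sigma}}\lesssim\nu^{\frac12-\varrho s}+\nu^{\frac12-(3+\delta-\varrho)\sigma}. \]
This tends to $0$ with $\nu$.
\end{proof}

\section{Energy estimate}\label{s-en}

This section proves the following bound.

\begin{Prop}\label{L2}
Under the assumptions of Proposition \ref{apriori}(a), with $M_0$ large enough, $\|w\|_{L^2}\lesssim\lambda^{2M-11}$.
\end{Prop}

\subsection{A quasi-periodic multiplier}

Let $\Omega(\eta)=3(\eta_a^2+\nu^2\eta_b^2)$, so that
\begin{equation}\label{taylor}
\omega(k+\eta)=\omega(k)+\nabla\omega(k)\cdot\eta+\Omega(\eta)+\omega(\eta).
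\end{equation}
Let $d(\xi)$ be the distance from $\xi$ to the set $\{nk:n\text{ odd}\}$.

\begin{Lem}\label{symbol}
There is an even function $\Gamma\ge0$ such that $\ell=\omega-\tau\Gamma$ is locally Lipschitz and:
\begin{itemize}
\item[(a)] $\Gamma(\xi)=\Omega(\xi-k)$ if $0<\tau(\xi)<2$, and $\Gamma(\xi)\gtrsim\nu^2$ if $|\tau(\xi)|\ge2$;
\item[(b)] $\nu^2d(\xi)^2\lesssim\Gamma(\xi)\lesssim\langle\xi\rangle^2$;
\item[(c)] $\ell(\xi+2k)=\ell(\xi)+2\omega(k)$, and $|\nabla\ell(\xi)-\nabla\omega(k)|\lesssim d(\xi)^2$ almost everywhere.
\end{itemize}
\end{Lem}

\begin{proof}
Let $n(r)$ be the odd integer nearest to $r$. For $\tau(\xi)\neq0$ set
\[ \Gamma(\xi)=\frac1{\tau(\xi)}\int_0^{\tau(\xi)}\Omega\big(\xi-n(r)k\big)\,dr . \]
This function is even, and $\tau\Gamma$ is locally Lipschitz. Statement (b) and the first part of (a) are immediate. If $\tau(\xi)\ge2$ and $0<r<\tau(\xi)/2$, then $\tau(\xi-n(r)k)\ge1$, so the integrand is $\gtrsim\nu^2$. This proves (a).

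Shifting $r$ by $2$ gives $(\tau\Gamma)(\xi+2k)=(\tau\Gamma)(\xi)+2\Omega(\xi+k)$. By \eqref{taylor} and the oddness of $\omega$, we have $\omega(\xi+2k)-\omega(\xi)=2\omega(k)+2\Omega(\xi+k)$. This proves the first part of (c).

It remains to bound $\nabla\ell$ in the strip $0<\tau<2$. There, with $\eta=\xi-k$,
\[ \ell(\xi)=\omega(k)+\nabla\omega(k)\cdot\eta+\omega(\eta)-\tau(\eta)\Omega(\eta). \]
The last two terms are homogeneous cubic polynomials. Also $|\eta|\lesssim d(\xi)$ in the strip, because $|\xi-nk|\gtrsim|n-1|$ there for odd $n$.
\end{proof}

\subsection{An almost conserved quadratic form}

For real functions put
\[ (f,g)=\frac1{2\nu}\int fg\,d\x,\qquad(f,g)_*=(f,g)+\frac{(\Gamma(D)f,g)}{3\lambda^2}, \]
with associated norms $\|\cdot\|_\nu\le\|\cdot\|_*$. By Lemma \ref{symbol}(b),
\begin{equation}\label{crude}
\|f\|_*\lesssim\nu^{-1/2}\lambda^{-1}\|f\|_{H^1}.
\end{equation}
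Let $U=V^2/\lambda^2$, that is, $W^2$ viewed as a function of $(t,\x)$. Define
\[ \bL=1+\frac{\Gamma(D)}{3\lambda^2}-U . \]

\begin{Lem}\label{cons}
For real $g\in C^1_tH^\infty$,
\[ \frac d{dt}(\bL g,g)=2(\bL g,\mathcal Hg)+O\big(h\lambda^2\|g\|_*^2\big). \]
\end{Lem}

\begin{proof}
Since $\omega=\tau\Gamma+\ell$,
\[ \partial_tg=3\lambda^2\dd\bL g+\big(i\ell(D)-3\lambda^2\dd\big)g+\mathcal Hg . \]
The first term is orthogonal to $\bL g$. The operator in the second term is skew-symmetric and commutes with $\Gamma(D)$. Differentiating the factor $\lambda^{-2}$ in $\bL$ costs $O(h\lambda^2\|g\|_*^2)$. So it remains to bound $(\mathcal Cg,g)$, where
\[ \mathcal C=\partial_tU+3\lambda^2(\dd U)-[i\ell(D),U]. \]

Group the harmonics of $W^2$ to write $U=\sum_{n\text{ even}}U_n(t,\x)e^{ink\cdot\x}$. By \eqref{chain}, the two terms $3\lambda^2\partial_\theta$ cancel, and
\[ \partial_tU+3\lambda^2\dd U=\sum_n\big(in\omega(k)U_n+\nabla\omega(k)\cdot\nabla U_n\big)e^{ink\cdot\x}+O_{L^\infty}(h\lambda^2). \]
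The remainder is acceptable. By Lemma \ref{symbol}(c), the $n$-th part of what is left of $\mathcal C$ sends the frequency $\xi$ to $\xi'=\xi+nk+\eta$, with kernel a constant multiple of
\[ \big(\ell(\xi+\eta)-\ell(\xi)-\nabla\omega(k)\cdot\eta\big)\widehat{U_n}(\eta). \]
Write $\eta=(h\nu^3\zeta_1,h\nu^2\zeta_2)$, so that $|\eta|\le h\nu^2|\zeta|$. Note that $|d(\xi)-d(\xi')|\le|\eta|$. By Lemma \ref{symbol}(b) and (c), the bracket is bounded by a constant times
\[ |\eta|\,(d(\xi)+|\eta|)(d(\xi')+|\eta|)\lesssim h\lambda^2\langle\zeta\rangle^3\Big(1+\frac{\Gamma(\xi)}{3\lambda^2}\Big)^{1/2}\Big(1+\frac{\Gamma(\xi')}{3\lambda^2}\Big)^{1/2}. \]
Since $\sum_n\int\langle\zeta\rangle^3|\widehat{U_n}(\eta)|\,d\eta\lesssim1$, Cauchy--Schwarz in $\xi$ concludes.
\end{proof}

Next we compare $\bL$ with $\cL$. If $\xi=k+(h\nu^3\zeta_1,h\nu^2\zeta_2)$, then $\Omega(\xi-k)=3\lambda^2|\zeta|^2$. Let $\mathcal O$ be the set of $\xi$ with $|\zeta|\le1/h$; it lies in the strip $0<\tau<2$. For real $f\in H^1$, define its envelope $\phi_f$ and its remainder $f^\flat$ by
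\[ \mathbf 1_{\mathcal O}(D)f=\lambda\phi_f(z)e^{i\theta},\qquad f=2\lambda\re(\phi_fe^{i\theta})+f^\flat . \]

\begin{Lem}\label{env}
For real $f,g\in H^1$, we have $\|f\|_*^2=\|\phi_f\|_{H^1}^2+\|f^\flat\|_*^2$, and
\begin{align}
(f,g)&=\langle\phi_f,\phi_g\rangle+O(h^2\|f\|_*\|g\|_*),\label{e1}\\
(\bL f,g)&=\langle\cL\phi_f,\phi_g\rangle+(f^\flat,g^\flat)_*+O(h\|f\|_*\|g\|_*).\label{e2}
\end{align}
If $f=[2\re(\psi e^{i\theta})+\lambda^2F]$, with $\psi$ and $F$ bounded in the Schwartz class, then
\begin{equation}\label{e3}
\|\phi_f-\psi\|_{H^1}+\|f^\flat\|_*\lesssim h .
\end{equation}
\end{Lem}

\begin{proof}
By Plancherel, \eqref{jacobian} and Lemma \ref{symbol}(a), we have $(f,g)_*=\langle\phi_f,\phi_g\rangle_{H^1}+(f^\flat,g^\flat)_*$ and $(f,g)=\langle\phi_f,\phi_g\rangle+(f^\flat,g^\flat)$. Outside $\pm\mathcal O$ we have $\Gamma\gtrsim\nu^6=\lambda^2/h^2$, so $\|f^\flat\|_\nu\lesssim h\|f\|_*$. This proves \eqref{e1}.

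In $(Uf,g)$ we may therefore drop $f^\flat$ and $g^\flat$, and replace $U$ by $Q^2(2+e^{2i\theta}+e^{-2i\theta})$, with an acceptable error. The non-oscillating terms give $\langle2Q^2\phi_f+Q^2\bar\phi_f,\phi_g\rangle$. At fixed $t$, the phase $\theta$ is affine in $z$ with $\partial\theta/\partial z_1=1/\lambda$. One integration by parts bounds the oscillating terms by $C\lambda\|\phi_f\|_{H^1}\|\phi_g\|_{H^1}$. This proves \eqref{e2}.

For \eqref{e3}, note that $\|[\lambda^2F]\|_*\lesssim\lambda$ by \eqref{crude}. It remains to treat the part of $\widehat\psi$ in $|\zeta|>1/h$, and for this it suffices to know that $\Gamma(\xi)/\lambda^2\lesssim\langle\zeta\rangle^5$. This is clear in the strip. Outside it, $h\nu^2|\zeta|\gtrsim1$, so $\lambda^{-2}\lesssim|\zeta|^3$, while $\Gamma(\xi)\lesssim\langle\zeta\rangle^2$.
\end{proof}

Let $(\psi_1,\dots,\psi_4)=(iQ,\partial_1Q,\partial_2Q,\Lambda_0Q)$. These functions are mutually orthogonal and orthogonal to $Q$. The form $\langle\cL\phi,\phi\rangle$ is nonnegative on $Q^\perp$. If it vanishes at $\phi\in Q^\perp$, then $\cL\phi\in\R Q$, so $\phi$ is in the span of the $\psi_j$. The form is a compact perturbation of $\|\phi\|_{H^1}^2$, so it is coercive on $\{Q,\psi_1,\dots,\psi_4\}^\perp$. Hence
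\[ \|\phi\|_{H^1}^2\lesssim\langle\cL\phi,\phi\rangle+C\langle\phi,Q\rangle^2+C\sum_j\langle\phi,\psi_j\rangle^2 . \]
Put $\Psi_j=[2\re(\psi_je^{i\theta})]$. By Lemma \ref{env}, for small $\nu$,
\begin{equation}\label{coer}
\|g\|_*^2\lesssim|(\bL g,g)|+(g,V)^2\qquad\text{whenever }(g,\Psi_j)=0\text{ for }j=1,\dots,4 .
\end{equation}

\subsection{Proof of Proposition \ref{L2}}

\emph{Step 1: the symmetry directions.} Set
\[ (Z_1,\dots,Z_4)=([\partial_\theta W],\partial_aV,\partial_bV,\partial_tV),\qquad(\tilde Z_1,\dots,\tilde Z_4)=([\partial_\theta W],[\partial_1W],[\partial_2W],[\Lambda W]). \]
Differentiating \eqref{res} in $x_a$, $x_b$, $t$ and in the initial value of $\gamma$ shows that each $\mathcal HZ_j$ is negligible in $H^1$.

Each $(V,Z_j)$ is negligible too. Indeed $(V,Z_2)=(V,Z_3)=0$ and $(V,Z_4)=(V,R)$. Also $(V,Z_1)=\frac14\int\partial_\theta(W^2)\,dz$ contains only oscillating harmonics, so we may integrate by parts repeatedly in $z_1$.

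By \eqref{chain}, the $Z_j$ are obtained from the $\tilde Z_j$ by a bounded triangular matrix with diagonal $(1,\lambda,h\nu^2,-3\lambda^2b)$. Its inverse is $O(\lambda^{-5})$.

By Lemma \ref{env}, $\tilde Z_j$ has envelope $\psi_j+O(h)$ and $\|\tilde Z_j^\flat\|_*\lesssim h$. So the matrix $((\tilde Z_j,\Psi_i))$ has a bounded inverse. Since $\cL\psi_j\in\{0,-2Q\}$, \eqref{e1} and \eqref{e2} also give
\begin{equation}\label{LZ}
|(\bL g,\tilde Z_j)|\lesssim h\|g\|_*+|(g,V)| .
\end{equation}

\emph{Step 2: decomposition of $w$.} By Step 1, there is a unique decomposition
\[ w=g+\sum_j\rho_j(t)Z_j,\qquad(g,\Psi_j)=0\quad(j=1,\dots,4). \]
It satisfies $|\rho|\lesssim\lambda^{M-6}$, $g(T)=0$ and $\rho(T)=0$. Define $\varsigma_j$ by $\sum\dot\rho_jZ_j=\sum\varsigma_j\tilde Z_j$. Then
\[ \mathcal Hg=F-\sum_j\varsigma_j\tilde Z_j,\qquad F=-R-\dd(3Vw^2+w^3)-\sum_j\rho_j\mathcal HZ_j . \]
We have $\|F\|_{H^1}\lesssim\lambda^{2M}$. Conservation of the $L^2$ norm of $V+w$, together with $w(T)=0$, gives
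\[ 2(V,w)+(w,w)=2\int_t^T(R,V)\,dt'. \]
Using \eqref{crude} and Step 1, we obtain
\begin{equation}\label{small}
\|F\|_*+|(g,V)|\le\Xi:=C(M,C_1)\lambda^{2M-2}.
\end{equation}

Now differentiate $(g,\Psi_i)=0$ in time:
\[ (\mathcal Hg,\Psi_i)+\big(g,(\partial_t+\mathcal A+3V^2\dd)\Psi_i\big)=0 . \]
As $\mathcal D$ annihilates first harmonics, \eqref{linop} gives $\|(\partial_t+\mathcal A+3V^2\dd)\Psi_i\|_\nu\lesssim\lambda^2$. Hence
\begin{equation}\label{mod}
|\varsigma|\lesssim\lambda^2\|g\|_*+\Xi .
\end{equation}

\emph{Step 3: conclusion.} Let $\mathcal E=(\bL g,g)$. By Lemma \ref{cons}, \eqref{LZ}, \eqref{small} and \eqref{mod},
\[ |\dot{\mathcal E}|\lesssim h\lambda^2\|g\|_*^2+\Xi\|g\|_*+(\lambda^2\|g\|_*+\Xi)(h\|g\|_*+\Xi)\lesssim h\lambda^2\|g\|_*^2+\lambda^{-3}\Xi^2 . \]
The implicit constants do not depend on $M$ or $C_1$. So \eqref{coer} gives $|\dot{\mathcal E}|\le C_*h\lambda^2|\mathcal E|+C\lambda^{4M-7}$, with $C_*$ independent of $M$ and $C_1$. For $M_0$ large, Lemma \ref{gron} yields $|\mathcal E|\lesssim\lambda^{4M-10}$. We deduce in turn
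\[ \|g\|_*\lesssim\lambda^{2M-5},\qquad|\varsigma|\lesssim\lambda^{2M-3},\qquad|\dot\rho|\lesssim\lambda^{2M-8},\qquad|\rho|\lesssim\lambda^{2M-11}. \]
The $Z_j$ are bounded in $L^2$, so Proposition \ref{L2} follows. \qed

\section{Smoothing and weighted estimates}\label{s-wt}

Both remaining bounds come from Kato's identity \cite{Kato}:
\begin{equation}\label{kato}
\frac d{dt}\int\varphi g^2=\int(\partial_t\varphi+\mathcal A\varphi)g^2-3\int\big(\partial_a\varphi\,|\partial_ag|^2+\partial_b\varphi\,|\partial_bg|^2\big)+2\int\varphi g\,(\partial_t+\mathcal A)g .
\end{equation}

\subsection{Proof of Proposition \ref{apriori}(a)}

Take $\varphi=3-\arctan(z_1+\nu z_2)\in[1,5]$ and $\varpi=\lambda\langle z_1+\nu z_2\rangle^{-2}$. Then
\[ \partial_a\varphi=\partial_b\varphi=-\varpi,\qquad|\partial_t\varphi|+|\mathcal A\varphi|\lesssim\varpi+h\lambda^2,\qquad|\nabla\varpi|\lesssim\varpi,\qquad|\partial^I(V^2)|\lesssim_I\varpi . \]
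For $m\ge3$, let $y=\sum_{|I|\le m}\int\varphi|\partial^Iw|^2\approx\|w\|_{H^m}^2$. Let $J_j$ be as in Lemma \ref{interp}, with all weights equal to $\varpi$. Apply \eqref{kato} to each $\partial^Iw$ and use \eqref{eqw}. The contributions are as follows.
\begin{itemize}
\item The gradient term is at least $J_{m+1}-J_0$.
\item The first term in \eqref{kato} and the term $\dd(V^2w)$ are bounded by $C_*h\lambda^2y+C(J_mJ_{m+1})^{1/2}$, with $C_*$ independent of $m$.
\item The terms $\dd(3Vw^2+w^3)$ are bounded by $C\|w\|_{W^{1,\infty}}y\le C\lambda^4y$. This follows from the Leibniz rule and the Gagliardo--Nirenberg inequality, after one integration by parts when $m+1$ derivatives fall on a single $w$.
\item The term $R$ is bounded by $\lambda^4y$ plus a negligible quantity.
\end{itemize}
Lemma \ref{interp} and Young's inequality give $C(J_mJ_{m+1})^{1/2}\le J_{m+1}+C'J_0$. By Proposition \ref{L2}, $J_0\le\lambda\|w\|_{L^2}^2\lesssim\lambda^{4M-21}$. Therefore
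\[ -\dot y\le(C_*h\lambda^2+C\lambda^4)y+C\lambda^{4M-21}. \]
For $M_0$ large, independently of $m$, Lemma \ref{gron} gives $\|w\|_{H^m}\lesssim\lambda^{2M-12}\le\lambda^{M+1}$. \qed

\subsection{Proof of Proposition \ref{apriori}(b)}

Let $n\ge1$ and $R_0\ge1$, and now put $\varpi=\langle\x\rangle/(1+\langle\x\rangle/R_0)$. This weight is bounded, it is at least $\frac12$, and its derivatives are bounded uniformly in $R_0$. For $0\le j\le2n$, let $J_j$ be as in Lemma \ref{interp} with $\varpi_j=\varpi^{2n-j}$.

Apply \eqref{kato} with $\varphi=\varpi^{2n}$ and $g=w$. The first two terms are $O(J_1)$. So is $\int\varphi w\,\dd(w^3)=-\frac34\int(\dd\varphi)w^4$. The terms containing $V$ or $R$ are negligible, because $\|\langle\x\rangle^{2n}V\|_{W^{1,\infty}}\lesssim\lambda^{-6n}$ by \eqref{sizes}. Lemma \ref{interp} and Young's inequality give
\[ |\dot J_0|\le CJ_1+O(\lambda^\infty)\le h\lambda^2J_0+C(h\lambda^2)^{1-2n}\|w\|_{H^{2n}}^2+O(\lambda^\infty). \]
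The last two terms are negligible. By Lemma \ref{gron}, $J_0$ is negligible, uniformly in $R_0$. Letting $R_0\to\infty$ completes the proof of Proposition \ref{apriori}, and hence of Theorems \ref{neg} and \ref{main}. \qed

\end{document}
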